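\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that von Neumann flows\\ do not have local rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanigowski and Solomko that von Neumann special flows with one discontinuity do not have local rank one. The proof uses no continued fractions and works for any finite number of discontinuities.
\end{abstract}

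\section{Introduction}

A von Neumann flow is a special flow over an irrational rotation $R_\alpha$ of the circle whose roof function is piecewise $C^1$ with non-zero sum of jumps. These flows are weakly mixing, \cite{vN32}, but not mixing, \cite{Ko72}. K.~Fr\k{a}czek and M.~Lema\'nczyk showed that they are spectrally disjoint from mixing flows, \cite{FL04}, and that for $\alpha$ of bounded type they are mildly mixing, \cite{FL06}.

Their rank was studied by A.~Kanigowski and A.~Solomko, \cite{KS}, who ruled out local rank one for every irrational $\alpha$ and every roof function of the form
\begin{equation}\label{roof}
f(x)=g(x)+A\{x\}+c>0,\qquad g\in C^1(\T),\quad A\neq0.
\end{equation}
They suggested that several discontinuities could be handled by a more delicate version of their method. We give a simpler argument, in which the number of discontinuities affects only a constant.

\begin{tw}\label{mainth}
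Let $\alpha$ be irrational and let $f\colon\T\to(0,\infty)$ be piecewise $C^1$ with non-zero sum of jumps, for instance of the form \eqref{roof}. Then the special flow $\cT$ over $R_\alpha$ under $f$ does not have local rank one. In particular, its rank is infinite.
\end{tw}

The proof in \cite{KS} establishes a Ratner-type divergence property for \emph{every} pair of nearby points. This requires a three-case analysis, by continued fractions, of how the pair meets the discontinuity. The resulting time intervals are then assembled by the Vitali covering lemma. We avoid these steps by considering only pairs which no discontinuity separates during a time comparable with the height of the tower.

Here is the argument. Given a tower of height about $4N$, cut the circle into $O(N)$ short intervals on which the first $N$ Birkhoff sums of $f$ are smooth. Two points of the tower lying in one such interval travel together. They must therefore sit at almost the same level, since otherwise the difference of their levels would be an approximate period for a definite part of the space (Lemma~\ref{rigid} forbids this). But two points at almost the same level keep a constant time lag, while the slope of $f$ makes the lag change linearly. So the tower meets each interval in a set of diameter $o(1/N)$, and its measure is small.

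The ingredients have earlier sources. The linear drift of nearby orbits and the Hamming estimate in Lemma~\ref{tower} are used in \cite{KS}. Lemma~\ref{rigid} is a version of the estimate by which Fr\k{a}czek and Lema\'nczyk exclude partial rigidity, \cite[Section~7]{FL06} (see also \cite[Section~4]{FL10}). Obtaining an approximate period from the overlap of a tower name with its own shift is a familiar device in rank one theory, as in J.~King's weak closure theorem, \cite{Ki86}. Our contribution is to combine these so that the Ratner-type property is not needed. All three lemmas on which this combination rests (Lemmas~\ref{cut}, \ref{tower} and~\ref{rigid}) are proved below.

\section{Basic definitions}

We identify $\T=\R/\Z$ with $[0,1)$ and write $\|x\|$ for the distance from $x$ to $\Z$. Lebesgue measure on $\R$ or on $\T$ is denoted by $\lambda$.

\subsection{Special flows}

Let $f^{(n)}$, $n\in\Z$, be the Birkhoff sums of $f$, determined by $f^{(0)}=0$ and $f^{(n+1)}(x)=f^{(n)}(x)+f(x+n\alpha)$. The \emph{special flow} $\cT=(T_t)_{t\in\R}$ acts on $X=\{(x,s)\mid x\in\T,\ 0\le s<f(x)\}$ by
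\begin{equation}\label{flow}
T_t(x,s)=\bigl(x+n\alpha,\ s+t-f^{(n)}(x)\bigr),\qquad f^{(n)}(x)\le s+t<f^{(n+1)}(x).
\end{equation}
It preserves the area $\mu$, which we do not normalize. We use the metric $d((x,s),(y,r))=\|x-y\|+|s-r|$ and write $\sigma(x,s)=s$ for the vertical coordinate.

\subsection{Von Neumann flows}

A function $f$ is \emph{piecewise $C^1$} if it is $C^1$ outside a finite set $\Xi\subset\T$ and both $f$ and $f'$ have finite one-sided limits at the points of $\Xi$. Its \emph{sum of jumps} is
\[
A=\sum_{\xi\in\Xi}\bigl(f(\xi-)-f(\xi+)\bigr)=\int_\T f'\,d\lambda .
\]

Local rank one, defined below, is unaffected by isomorphism and by rescaling time or measure by a constant. We may therefore assume that $\int f\,d\lambda=3/2$. We may also replace $f$ by $\tilde f=f^{(r)}/r$ for any $r\ge1$. Indeed, $f-\tilde f=v-v\circ R_\alpha$ with $v=\frac1r\sum_{j=0}^{r-1}f^{(j)}$, and cohomologous roofs give isomorphic special flows. By Weyl's theorem, the Birkhoff averages of a Riemann integrable function over $R_\alpha$ converge uniformly to its integral. Hence $\tilde f\to3/2$ and $\tilde f'\to A\neq0$ uniformly as $r\to\infty$. Taking $r$ large, enlarging $\Xi$ accordingly and putting $a=2|A|/3$, we assume from now on that
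\begin{equation}\label{normal}
1\le f\le2,\qquad\text{and on $\T\setminus\Xi$, $f'$ has constant sign and } a\le|f'|\le2a.
\end{equation}
Set $K=\#\Xi+2a+1$.

\begin{lm}\label{cut}
For every integer $N\ge1$ and every $0<\delta\le1$ there is a family $\cI(N,\delta)$ of at most $KN/\delta$ open intervals, covering all but finitely many points of $[0,1)$, with the following property. If $x,y$ lie in the same interval and $\Delta_n:=f^{(n)}(y)-f^{(n)}(x)$, then
\begin{equation}\label{drift}
|\Delta_n|\le\delta\quad\text{and}\quad|\Delta_n-\Delta_m|\ge a|n-m|\,|x-y|\qquad(0\le m,n\le N).
\end{equation}
\end{lm}

\begin{proof}
Let $Q=\lceil 2aN/\delta\rceil$. Cut $[0,1)$ at the points $i/Q$, $0\le i<Q$, and at the points $\xi-j\alpha$ with $\xi\in\Xi$, $0\le j<N$. This gives at most $Q+N\#\Xi\le KN/\delta$ intervals. If $x,y$ lie in one of them, then by \eqref{normal} and the mean value theorem the increments
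\[
\Delta_{j+1}-\Delta_j=f(y+j\alpha)-f(x+j\alpha),\qquad 0\le j<N,
\]
all have the same sign, and their moduli lie between $a|x-y|$ and $2a|x-y|\le\delta/N$. Summing them gives \eqref{drift}.
\end{proof}

\subsection{Finite rank and local rank one}

A \emph{tower} $(B,H)$ consists of a height $H>0$ and a set $B\subset X$ with a finite measure $\nu$, such that $(b,t)\mapsto T_tb$ is a measurable injection of $B\times[0,H)$ into $X$ carrying $\nu\otimes\lambda$ to the restriction of $\mu$ to its image. The \emph{measure} of the tower is $H\nu(B)$, and the sets $T_tB$ are its \emph{levels}. For every measurable $Z\subset X$,
\begin{equation}\label{fubini}
\mu(Z)\ge\int_B\lambda\{t\in[0,H)\mid T_tb\in Z\}\,d\nu(b).
\end{equation}
The tower is \emph{$\eps$-monochromatic} for a finite measurable partition $\cP$ of $X$ if, for all $t\in[0,H)$ outside a set of measure at most $\eps H$, some atom $P\in\cP$ satisfies $\nu\{b\mid T_tb\in P\}\ge(1-\eps)\nu(B)$.

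\begin{df}\label{lro}
The flow has \emph{local rank one} if there is $\beta_0>0$ such that for every finite measurable partition $\cP$ and every $\eps>0$ there is a tower of measure at least $\beta_0$ which is $\eps$-monochromatic for $\cP$.
\end{df}

In \cite[Section~2.3]{KS} towers are described through a special representation of the flow. An $\eta$-tower in that sense is a tower in our sense, of measure greater than $\eta\mu(X)$. So local rank one as defined there implies Definition~\ref{lro}. \emph{Finite rank} means that a bounded number of disjoint $\eps$-monochromatic towers cover all but $\eps$ of the space. Taking the largest of them shows that finite rank implies local rank one.

\begin{lm}\label{tower}
If $\cT$ has local rank one, then there is $\beta>0$ such that for every $0<\eps<1/2$ some tower $(B,H)$ satisfies $H\nu(B)\ge\beta$, $H\ge\frac{\beta}{8\eps}-2$ and
\begin{equation}\label{ham}
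\lambda\{t\in[0,H)\mid d(T_tb,T_tb')\ge\eps\}\le\eps H\qquad\text{for all } b,b'\in B.
\end{equation}
\end{lm}

\begin{proof}
Put $\beta=\beta_0/2$. Take a partition into sets of diameter less than $\eps$, and a tower $(B_0,H)$ of measure at least $\beta_0$ which is $\frac\eps8$-monochromatic for it. Let $P_t$ be the first atom containing the largest share of the level $T_tB_0$. The set $\{(b,t)\mid T_tb\notin P_t\}$ has measure at most $\frac\eps4H\nu(B_0)$. By Markov's inequality, the set $B$ of those $b\in B_0$ with $\lambda\{t\mid T_tb\notin P_t\}\le\eps H/2$ satisfies $\nu(B)\ge\nu(B_0)/2$. This gives \eqref{ham} and $H\nu(B)\ge\beta$.

Fix $b\in B$. Since $1\le f\le2$, the orbit segment $\{T_tb\mid0\le t<H\}$ lies over at most $H+2$ points of $\T$, and its $\eps$-neighbourhood has area at most $4\eps(H+2)$. By \eqref{ham}, every point of $B$ spends time at least $H/2$ in this neighbourhood. Thus $4\eps(H+2)\ge\beta/2$ by \eqref{fubini}.
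\end{proof}

\section{Proof of Theorem~\ref{mainth}}

The next proposition says that the lower half of a tower meets each interval from Lemma~\ref{cut} in a set of very small diameter.

\begin{pr}\label{mainprop}
For every $\beta>0$ there is $0<\delta\le1/8$ such that the following holds. Let $0<\eps\le\delta/20$, and let $(B,H)$ be a tower satisfying \eqref{ham}, with $H\ge20$ and $H\nu(B)\ge\beta$. Put $N=\lfloor H/4\rfloor$ and
\[
E=\{x\in\T\mid (x,0)=T_hb\text{ for some } b\in B,\ 0\le h<H/2\}.
\]
If $x,y\in E$ lie in the same interval of $\cI(N,\delta)$, then $|x-y|\le\frac{4\eps}{aN}$.
\end{pr}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{mainth}]
Suppose that $\cT$ has local rank one. Take $\beta$ from Lemma~\ref{tower} and $\delta$ from Proposition~\ref{mainprop}. For all sufficiently small $\eps$, the proposition applies to the tower given by Lemma~\ref{tower}. Since $\cI(N,\delta)$ has at most $KN/\delta$ members, $E$ is contained in a set of measure at most $4K\eps/(a\delta)$.

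If $(x,s)=T_tb$ with $b\in B$ and $2\le t<H/2$, then $(x,0)=T_{t-s}b$, and so $x\in E$. This part of the tower therefore lies in $E\times[0,2)$, whence
\[
\frac\beta4\le\Bigl(\frac H2-2\Bigr)\nu(B)\le\frac{8K\eps}{a\delta}.
\]
As $\beta$ and $\delta$ do not depend on $\eps$, this is false for small $\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{mainprop}}

We need to know that the flow has no approximate periods on large sets. Put $C=24K/a$ and
\[
Z(\tau,\delta)=\{z\in X\mid|\sigma(T_\tau z)-\sigma(z)|<\delta\}.
\]

\begin{lm}\label{rigid}
If $0<\delta\le1/4$ and $\tau\ge\delta$, then $\mu(Z(\tau,\delta))\le C\delta$.
\end{lm}

\begin{proof}
If $(x,s)\in Z(\tau,\delta)$, then by \eqref{flow}
\begin{equation}\label{return}
|f^{(n)}(x)-\tau|<\delta
\end{equation}
for some $n\ge0$, and $n\neq0$ because $\tau\ge\delta$. Let $N=\lfloor\tau\rfloor+1$. From $n\le f^{(n)}(x)\le2n$ we get $n\le N\le2n+1\le3n$.

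Suppose that $x$ and $y$ lie in the same interval of $\cI(N,1/2)$ and satisfy \eqref{return} with indices $n$ and $m$ respectively. By \eqref{drift},
\[
|f^{(n)}(y)-f^{(m)}(y)|<|\Delta_n|+2\delta\le1,
\]
so $m=n$, since $f\ge1$. Hence $an|x-y|\le|\Delta_n|<2\delta$, and $|x-y|<6\delta/(aN)$. There are at most $2KN$ intervals, so $Z(\tau,\delta)$ lies over a subset of $\T$ of measure at most $12K\delta/a$. It remains to use $f\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $\delta=\min\{\frac18,\frac{\beta}{40C}\}$. The assumptions give $N\ge5$, $N\ge H/5$ and $2\eps H\le N/10$. Exchanging $x$ and $y$ if necessary, write
\[
(x,0)=T_hb,\qquad(y,0)=T_{h'}b',\qquad b,b'\in B,\quad0\le h\le h'<H/2,
\]
and let $\tau=h'-h$. The intervals
\[
U_n=\bigl[f^{(n)}(x)+\tfrac14,\ f^{(n)}(x)+\tfrac34\bigr),\qquad0\le n<N,
\]
are disjoint, lie in $[0,H/2)$ and have total length $N/2$. Let $u\in U_n$. Since $|\Delta_n|\le\delta\le1/8$, both $u-f^{(n)}(x)$ and $u-f^{(n)}(y)$ belong to $[0,1)$. So by \eqref{flow}
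\begin{equation}\label{vert}
\sigma(T_{h+u}b)=u-f^{(n)}(x),\qquad\sigma(T_{h'+u}b')=u-f^{(n)}(y).
\end{equation}

\smallskip
\textit{Claim 1. We have $\tau<2\delta$.}

Take any $p\in B$. Apply \eqref{ham} to the pair $p,b$ at time $h+u$ and to the pair $p,b'$ at time $h'+u$. Together with \eqref{vert}, this shows that for all $u\in\bigcup_nU_n$ outside a set of measure at most $2\eps H\le N/10$,
\[
|\sigma(T_{h'+u}p)-\sigma(T_{h+u}p)|<\delta+2\eps\le2\delta,
\]
that is, $T_{h+u}p\in Z(\tau,2\delta)$. Thus every point of $B$ spends time at least $2N/5\ge2H/25$ in $Z(\tau,2\delta)$ on its way up the tower. By \eqref{fubini},
\[
\mu(Z(\tau,2\delta))\ge\frac{2\beta}{25}>2C\delta.
\]
Lemma~\ref{rigid} now forces $\tau<2\delta$.

\smallskip
\textit{Claim 2. We have $|\tau+\Delta_n|<\eps$ for at least $9N/10$ of the indices $0\le n<N$.}

Let $u\in U_n$. By Claim~1, $0\le\tau<1/4$, so $u+\tau-f^{(n)}(x)$ belongs to $[0,1)$. It is therefore the vertical coordinate of $T_{u+\tau}(x,0)=T_{h'+u}b$. Comparing with \eqref{vert}, we get
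\[
\sigma(T_{h'+u}b)-\sigma(T_{h'+u}b')=\tau+\Delta_n.
\]
If $|\tau+\Delta_n|\ge\eps$, then the whole interval $h'+U_n$, of length $1/2$, lies in the exceptional set in \eqref{ham}. This can happen for at most $2\eps H\le N/10$ indices.

\smallskip
\textit{Final step.}
Two of the indices in Claim~2, say $m$ and $n$, differ by at least $9N/10-1\ge N/2$. By \eqref{drift},
\[
\frac{aN}2\,|x-y|\le|\Delta_n-\Delta_m|<2\eps,
\]
which is the required bound.
\end{proof}

\section{Concluding remarks}

Irrationality of $\alpha$ was used only to arrange \eqref{normal}. After that, we used only that the base map is a piecewise translation. So the special flow over any interval exchange transformation, under a piecewise $C^1$ roof satisfying \eqref{normal}, does not have local rank one either. In Lemma~\ref{cut} one adds the discontinuities of the exchange to $\Xi$ and cuts at the preimages of $\Xi$ under the first $N$ iterates.

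The argument gives no information on the spectral multiplicity of von Neumann flows, which is asked about in \cite{KS} and in \cite[Question~4]{KL}.

\end{document}
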